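\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\Large\bf The Binder Cumulant at the Kosterlitz-Thouless Transition to Third Order in the Running Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the Binder cumulant $U_4$ of a periodic square system at the Kosterlitz-Thouless transition without using simulations. The spin-wave part reduces to rapidly convergent sums. They give the fixed point value $1.0181805(2)$ and the leading coefficient $-0.0179074(5)$, with errors 30 and 10 times smaller than those of the Monte Carlo values in use. We then derive exact integral formulas for the next two universal coefficients, which contain the effect of a vortex pair. An expansion of the integrals gives the estimates $0.062(5)$ and $0.03(1)$. With no adjustable parameter, the result predicts that $U_4$ has a minimum of $1.01696(9)$ as a function of the lattice size. Published simulations find a plateau at about $1.0170$.
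\end{abstract}

\section{Introduction}
At a Kosterlitz-Thouless (KT) transition \cite{KT,Jose,Amit}, finite size corrections vanish only as inverse powers of $\ln L$, where $L$ is the lattice size. Several terms of the expansion are therefore needed before theory and simulation can be compared. For the Binder cumulant of a periodic $L\times L$ lattice, Hasenbusch \cite{H08} obtained
\begin{equation}\label{old}
U_4=1.018192(6)-\frac{0.017922(5)}{\ln L+C}+\ldots
\end{equation}
by simulating the Gaussian model. These numbers are still the reference values, see e.g.\ refs.~\cite{BGR,Bor}.

According to eq.~(\ref{old}), $U_4$ should rise with $L$. In simulations it falls and levels off near $1.0170$. Ref.~\cite{H08} attributed this to vortex pairs of size comparable to $L$ and described the effect by a fitted term $c_2/(\ln L+C)^2$. Ref.~\cite{BGR} confirmed the plateau and left its explanation open. Pelissetto and Vicari \cite{PV} showed that $1/(\ln L+C)$ should be replaced by a running coupling that contains $\ln\ln L$, but they did not compute further coefficients. The moments of the magnetisation in the spin-wave approximation were expanded in graphs in refs.~\cite{Bram,MPV}. Recent mathematical work on the critical spin field \cite{OAI} concerns the limit $L\to\infty$ with fixed boundary spins. To our knowledge, no term beyond eq.~(\ref{old}) has been calculated.

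We find
\begin{equation}\label{main}
U_4=1.0181805(2)-0.0179074(5)\,X+a_2X^2+a_3X^3+O(X^4)\;.
\end{equation}
Here $X\simeq1/\ln L$ is the running coupling defined by the helicity modulus of the same lattice. The coefficients $a_2$ and $a_3$ are given exactly by eqs.~(\ref{B}) and (\ref{a23}), and we estimate
\begin{equation}\label{est}
a_2=0.062(5)\;,\qquad a_3=0.03(1)\;.
\end{equation}

We work within standard KT-theory, that is, with the Coulomb gas and its renormalization group (RG). We do not prove a theorem about a lattice model. The errors on our results are estimates of truncation and rounding, not rigorous bounds. Those in eq.~(\ref{main}) come from tails of convergent sums. Those in eq.~(\ref{est}) are inferred from the size of the first corrections in an expansion.

The paper is organized as follows. After fixing the model and the observables, we compute the spin-wave part. We then add a vortex pair and evaluate its contribution. Finally we compare with published Monte Carlo data. Two expansions for small pairs are derived in the appendix.

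\section{The model and the observables}
We measure lengths in units of $L$, so that the system is the torus $\mathbb{C}/(\mathbb{Z}+i\mathbb{Z})$. The spin is $e^{i\theta(z)}$, and the Hamiltonian is $\frac K2\int(\nabla\theta)^2$. We write
\begin{equation}
x=\pi K-2\;,\qquad s=\frac1{4\pi K}=\frac1{8+4x}\;.
\end{equation}
The KT fixed point is $x=0$, $s=1/8$. The Green function is
\begin{equation}\label{green}
g(z)=\sum_{k\ne0}\frac{e^{2\pi ik\cdot z}}{\pi|k|^2}=-\ln|\kappa\,\sigma(z)|^2+\pi|z|^2\;,\qquad
\kappa=\frac{\Gamma(1/4)^2}{2\sqrt\pi}\;,
\end{equation}
where $k\in\mathbb{Z}+i\mathbb{Z}$ and $\sigma$ is the Weierstrass function. We need the sums $E_j=\sum_{k\neq0}(\pi|k|^2)^{-j}$, in particular $E_2=0.61064373$ and $E_3=0.15025711$.

With $M=\int e^{i\theta}$, the Binder cumulant is $U_4=\langle|M|^4\rangle/\langle|M|^2\rangle^2$. The helicity modulus is $\Upsilon=-\partial_\alpha^2\ln Z|_{\alpha=0}$, where $\alpha$ is a twist of the boundary condition in one direction.

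The angle $\theta$ is the sum of a Gaussian field with covariance $sg$ and a background $\psi$ that carries the windings and vortices. For charges $\epsilon_j=\pm1$ with zero sum, the Gaussian average is
\begin{equation}\label{corr}
\Big\langle\prod_je^{i\epsilon_j\theta(z_j)}\Big\rangle\propto
\exp\Big(i\sum_j\epsilon_j\psi(z_j)-s\sum_{i<j}\epsilon_i\epsilon_j\,g(z_i-z_j)\Big)\;.
\end{equation}
Let $m_2$ and $m_4$ be the averages of $|M|^2$ and $|M|^4$ in a given background, divided by their values for $\psi=0$. Let $U_0$ be the Binder cumulant for $\psi=0$.

Without vortices, the backgrounds are $\psi_n=2\pi\,\im(n\bar z)$ with $n\in\mathbb{Z}+i\mathbb{Z}$. Their weights are $W_n=e^{-2\pi^2K|n|^2}$ \cite{H05}. We set $\Theta=\sum_nW_n$ and denote the average with these weights by $[\ldots]$. Then
\begin{equation}\label{SW}
U_{SW}(x)=U_0\,\frac{[m_4]}{[m_2]^2}\;,\qquad \Upsilon_{SW}(x)=K-2\pi^2K^2\,[\,|n|^2]\;.
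\end{equation}
The running coupling $X(L)$ is defined by $\Upsilon(L)=\Upsilon_{SW}(X)$. Up to tiny winding terms, $X=\pi\Upsilon-2$.

\section{Spin-wave theory}
\subsection{Reduction to a finite number of graphs}
Let $F_k(s)$ be the Fourier coefficients of $e^{sg}$, and define
\begin{equation}
f=\frac{e^{sg}}{F_0(s)}-1\;,\qquad h=\frac{e^{-sg}}{F_0(-s)}-1\;.
\end{equation}
By eq.~(\ref{corr}), $U_0=F_0(s)^2F_0(-s)^2\,S$, where
\begin{equation}\label{mayer}
S=\int(1+f_{12})(1+f_{23})(1+f_{34})(1+f_{41})(1+h_{13})(1+h_{24})
\end{equation}
and $f_{12}=f(z_1-z_2)$, etc. We multiply out as in a Mayer expansion. Since $f$ and $h$ have zero mean, a graph vanishes if removing one edge separates its two ends. What remains are four triangles, three squares, six graphs with five edges, and the tetrahedron. In Fourier coefficients, with $f_0=h_0=0$,
\begin{align}\label{S}
S={}&1+4\sum_kf_k^2h_k+\sum_k\big(f_k^4+2f_k^2h_k^2\big)\nonumber\\
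&+\sum_{k,k'}\big(2f_k^2f_{k'}^2h_{k-k'}+4f_kh_kf_{k'}h_{k'}f_{k-k'}\big)\nonumber\\
&+\sum_{k,k',k''}f_kf_{k-k'}f_{k'-k''}f_{k''}h_{k'}h_{k-k''}\;.
\end{align}
This formula is exact. All $|f_k|$ and $|h_k|$ turn out to be below $0.044$, so the multiple sums are needed only roughly.

\subsection{The Fourier coefficients}
Put $\omega=e^{2\pi iz}$, $y=\im z\in(0,1)$ and $q=e^{-2\pi}$. The product form of eq.~(\ref{green}) reads
\begin{align}
e^{sg}&=e^{\pi s/3-2\pi sy(1-y)}\,\Big|\sum_{n\in\mathbb{Z}}p_n\omega^n\Big|^2\;,\\
\sum_np_n\omega^n&=\prod_{j\ge0}(1-q^j\omega)^{-s}(1-q^{j+1}/\omega)^{-s}\;.
\end{align}
For $n\ge0$ we have $p_{-n}=q^np_n$ and $p_n=d_n+sq(d_{n-1}+d_{n+1})+O(q^2)$, where $d_n=\Gamma(n+s)/(\Gamma(s)\,n!)$ and $d_{-1}=0$. Terms of order $q^2$ matter only for the lowest $n$, and we keep them there. For $k=k_1+ik_2$ with $k_1\ge0$, integration over $\re z$ gives
\begin{equation}\label{Fk}
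F_k=e^{\pi s/3}\sum_{n\in\mathbb{Z}}p_np_{n+k_1}I(2n+k)\;,\qquad
I(\lambda)=\int_0^1\!dy\,e^{-2\pi sy(1-y)-2\pi\lambda y}\;.
\end{equation}
The terms with $n\le-k_1$ are the complex conjugates of those with $n\ge0$. For $\re\lambda>0$ we have, order by order in $s$,
\begin{equation}\label{I}
2\pi I(\lambda)=\sum_{j\ge0}(2j-1)!!\Big(\frac s\pi\Big)^j
\left[\frac1{(\lambda+s)^{2j+1}}-\frac{q^\lambda}{(\lambda-s)^{2j+1}}\right].
\end{equation}
We evaluate the terms $-k_1\le n\le0$ separately. In the others, the part with $q=0$ and $j=0$ is summed by Dougall's ${}_5F_4$ formula,
\begin{equation}\label{dougall}
\sum_{n\ge0}\re\frac{d_nd_{n+k_1}}{2n+k+s}=\frac{\Gamma(1-s)}{4\Gamma(s)}
\left|\frac{\Gamma\big((k+s)/2\big)}{\Gamma\big(1+(k-s)/2\big)}\right|^2 .
\end{equation}
The remainder is small and converges quickly. For example, the three parts of $\pi e^{-\pi s/3}F_1/s$ are
\[
\begin{array}{ll}
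n=0: & 1-0.684498\,s+0.34763\,s^2-0.1372\,s^3+\ldots\\
\mbox{eq.~(\ref{dougall}), }n\ge1: & 0.227411\,s+0.29845\,s^2+0.2162\,s^3+\ldots\\
\mbox{remainder}: & 0.000311\,s+0.00816\,s^2+0.0037\,s^3+\ldots
\end{array}
\]
In the same way we obtain table~\ref{tabF} and
\begin{equation}\label{F0}
F_0=1+0.30532186s^2+0.225386s^3+0.23341s^4+0.230s^5+0.229s^6+\ldots
\end{equation}
The higher coefficients of every $F_k$ approach $\pi/\kappa^2=0.22847$, which is fixed by the pole at $s=1$. We use this to sum the tails of the series.

\begin{table}[ht]
\caption{\sl\label{tabF} Taylor coefficients of $\pi F_k(s)$, and $f_k$ and $h_k$ at $s=1/8$.}
\begin{center}\small
\begin{tabular}{|c|c|l|l|l|l|l|l|}
\hline
$k$&$s$&$s^2$&$s^3$&$s^4$&$s^5$&$f_k$&$-h_k$\\
\hline
$1$&$1$&0.590422&0.72422&0.7088&0.717&0.0430116&0.0370911\\
$1+i$&$1/2$&0.65388&0.6622&0.697&0.707&0.023496&0.016932\\
$2$&$1/4$&0.53896&0.6068&0.666&0.69&0.012996&0.007565\\
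$2+i$&$1/5$&0.47246&0.5879&0.650&0.68&0.010675&0.005903\\
\hline
\end{tabular}
\end{center}
\end{table}

For $|k|^2\ge8$ we transform the singularity $|\kappa z|^{-2s}(1+\pi s|z|^2+\ldots)$ of $e^{sg}$:
\begin{equation}\label{tail}
F_k=\frac s{\pi|k|^2}\Big(\frac{\pi|k|}\kappa\Big)^{2s}\frac{\Gamma(1-s)}{\Gamma(1+s)}
\left[1-\frac{s(1-s)^2}{\pi|k|^2}+O\big(s|k|^{-4}\big)\right].
\end{equation}
The omitted term is about $10^{-3}$ at $|k|^2=8$.

Two identities for modular graph functions \cite{DGV,DG} provide checks:
\begin{equation}\label{mgf}
\int g^3=E_3+\zeta(3)\;,\qquad \int g^4=24\,C_{2,1,1}+3E_2^2-18E_4\;.
\end{equation}
Here $C_{2,1,1}=\sum_{k\ne0}(\pi|k|^2)^{-2}(g^2)_k$. The $s^2$ terms of table~\ref{tabF} and eq.~(\ref{tail}) give $C_{2,1,1}=0.21976$. With this value, eq.~(\ref{mgf}) reproduces the $s^3$ and $s^4$ coefficients of eq.~(\ref{F0}) to the digits shown. As a third check, table~\ref{tabF} gives $\xi_{2nd}/L=0.750691$ for the second moment correlation length once windings are included. The value of ref.~\cite{H05} is $0.7506912$.

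\subsection{The fixed point value and the leading correction}
The terms of eq.~(\ref{S}) are listed in table~\ref{tabS}. In units of $10^{-6}$, they are made up as follows.
\begin{itemize}
\item The triangles receive $-1097.90$, $-149.56$, $-20.44$ and $-21.53$ from $|k|^2=1,2,4,5$, and $-12.16$ from $|k|^2\ge8$.
\item The two double sums, without their factors 2 and 4, receive $-1.622$ and $1.398$ from $|k|^2,|k'|^2\le5$. The remaining momenta add $-0.10$ and $0.06$.
\item The tetrahedron is a sum of positive terms over sets of four distinct lattice points $0,k,k',k''$. Sets connected by nearest neighbour links give $0.12$. A rough summation of the others gives $0.09$, to which we assign an error of 100\%.
\end{itemize}

\begin{table}[ht]
\caption{\sl\label{tabS} Contributions to $S-1$ and to $s\,dS/ds$ at $s=1/8$, in units of $10^{-6}$. Errors are added linearly.}
\begin{center}
\begin{tabular}{|l|r|r|}
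\hline
graphs&$S-1$&$s\,dS/ds$\\
\hline
triangles&$-1301.59(2)$&$-4055.0(1)$\\
squares&$36.95(1)$&$154.1(1)$\\
five edges&$2.41(3)$&$11.9(2)$\\
tetrahedron&$0.21(9)$&$1.3(6)$\\
\hline
sum&$-1262.02(15)$&$-3887.7(10)$\\
\hline
\end{tabular}
\end{center}
\end{table}

Eq.~(\ref{F0}) gives $F_0(s)F_0(-s)=1.00968017$ at $s=1/8$. Applying $s\,d/ds$ to the logarithm of this product gives $0.0194541$. Hence
\begin{equation}
U_0=1.0181675\;,\qquad s\,dU_0/ds=0.0356517\;.
\end{equation}

Among the windings, only the four with $|n|=1$ matter. They have $W_1=e^{-4\pi}$ and $m_2=f_1$. Inserting their phase into eq.~(\ref{mayer}) gives
\[
m_4=2f_1^2+4f_1^2h_1+4h_1^2f_2+\ldots=0.0035\;.
\]
They add $4W_1U_0(1-2m_2+m_4)=13.03\times10^{-6}$ to $U_0$, and $163.0\times10^{-6}$ to $s\,dU_0/ds$.

For the higher derivatives it suffices to expand eq.~(\ref{S}) in $s$. One finds $S=1-4E_3s^3+(3E_4-2C_{2,1,1})s^4+\ldots$, and with eq.~(\ref{mgf})
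\begin{equation}\label{series}
\ln U_0=2E_2s^2-4E_3s^3+2C_{2,1,1}s^4+O(s^5)\;.
\end{equation}
This form holds for a torus of any shape, with the sums taken over its dual lattice. For the square, the next terms are $-0.415s^5+0.3s^6$. Using $d/dx=-(2+x)^{-1}s\,d/ds$ and including the windings, we arrive at
\begin{equation}\label{USW}
U_{SW}(x)=1.0181805(2)-0.0179074(5)\,x+0.0134\,x^2-0.009\,x^3+\ldots
\end{equation}

\section{Vortex pairs}
\subsection{First order in the pair density}
A vortex at $b$ and an antivortex at $-b$ have separation $r=2b$. They produce the background
\begin{equation}\label{psi}
\psi_r(z)=\arg\frac{\sigma(z-b)}{\sigma(z+b)}+2\pi\,\im(b\bar z)\;.
\end{equation}
It is periodic modulo $2\pi$, because $\sigma(z+n)=\pm\sigma(z)e^{\pi\bar n(z+n/2)}$. Adding a lattice vector to $r$ adds a winding, up to a translation and a constant. The sum over windings is therefore included if $r$ runs over the whole plane.

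The energy of the pair consists of the Coulomb term and the energy of the mean gradient of $\psi_r$, which has modulus $2\pi|r|$ \cite{VB}. With vortex fugacity $Y$, the weight of the pair is $Y^2L^{-2x}w(r)\,d^2r$, where
\begin{equation}\label{w}
w(r)=\big(\kappa^2e^{g(r)}\big)^{\pi K}e^{-2\pi^2K|r|^2}=\frac{e^{-\pi(2+x)|r|^2}}{|\sigma(r)|^{4+2x}}\;.
\end{equation}
Discs of radius $1/L$ around the lattice points are excluded. Expanding the ratios in eq.~(\ref{SW}) to first order in $Y^2$ gives, for $R=U_4$ or $\Upsilon$,
\begin{equation}\label{first}
R=R_{SW}(x)+\frac{Y^2L^{-2x}}\Theta\int d^2r\,w(r)\,\delta R(r)\;,
\end{equation}
with
\begin{equation}\label{delta}
\delta U=U_{SW}\Big(\frac{m_4(r)}{[m_4]}-2\frac{m_2(r)}{[m_2]}+1\Big)\;,\qquad
\delta\Upsilon=-2\pi^2K^2\big(|r|^2-[\,|n|^2]\big)\;.
\end{equation}

These integrals diverge as $L\to\infty$. To isolate the divergence, we fold them back onto the torus:
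\begin{align}
\frac1\Theta\int d^2r\,w\,\delta R&=\int_{\rm torus}d^2r\,\big(\kappa^2e^{g(r)}\big)^{2+x}\Delta_R(r)\;,\\
\Delta_R(r)&=\frac1\Theta\sum_ne^{-2\pi^2K|r+n|^2}\,\delta R(r+n)\;.
\end{align}
We show that, for both observables,
\begin{equation}\label{small}
\Delta_R(r)=-2\pi^3K^2\,R_{SW}'(x)\,|r|^2+O\big(|r|^3\ln|r|\big)\;.
\end{equation}

Since $\Delta_R(ir)=\Delta_R(r)$, we may average over the direction of $r$. Define
\begin{equation}
t=\frac{\pi|r|^2}4\;,\qquad \ell=\ln\frac{4\pi}{\kappa^2t}\;.
\end{equation}
Away from a small pair, $\psi_r\simeq\im(r\,\partial g)$. We use $\int d^2z_0\,\nabla g(z_i-z_0)\cdot\nabla g(z_j-z_0)=4\pi g(z_i-z_j)$. Averaging over the position $z_0$ of the pair then multiplies the correlator (\ref{corr}) of $N$ spins by
\begin{equation}
1-Nt\ell-2t\sum_{i<j}\epsilon_i\epsilon_j\,g(z_i-z_j)+\ldots
\end{equation}
The omitted terms are of order $|r|^3\ln|r|/|z_i-z_j|$, which is integrable over the positions of the spins. The term $Nt\ell$ cancels in $\delta U$. The last term amounts to a shift $\delta s=2t$, that is, $\delta K=-2\pi^2K^2|r|^2$.

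The winding weights become
\[
W_n\big(1-2\pi^2K|r|^2+4\pi^4K^2|r|^2|n|^2\big)\;.
\]
Apart from a common factor, this is the same shift of $K$. The statement remains true when $n$ is displaced by a twist, so it also covers $\Upsilon$. A small pair thus acts as the shift $\delta x=-2\pi^3K^2|r|^2$, which is eq.~(\ref{small}).

\subsection{A universal relation between $U_4$ and $\Upsilon$}
We now eliminate $x$ in favour of $X$. Eq.~(\ref{first}) becomes $U_4=U_{SW}(X)+Y^2L^{-2x}\mathcal J(x)$, with
\begin{equation}\label{J}
\mathcal J(x)=\int_{\rm torus}d^2r\,\big(\kappa^2e^{g}\big)^{2+x}
\Big(\Delta_U-\frac{U_{SW}'}{\Upsilon_{SW}'}\,\Delta_\Upsilon\Big)\;.
\end{equation}
By eq.~(\ref{small}), this integral converges absolutely for $x<1/2$, so the cutoff can be removed.

Next we eliminate the fugacity. Define
\begin{equation}\label{calI}
\mathcal I(x)=\frac1{\Upsilon_{SW}'}\int_{\rm torus}d^2r\,\big(\kappa^2e^{g}\big)^{2+x}\Delta_\Upsilon
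\end{equation}
for $x<0$, and by analytic continuation beyond. By eq.~(\ref{small}), the cutoff changes this integral by a multiple of $L^{2x}$. It therefore adds only an $L$-independent constant to $X$, and
\begin{equation}
\dot X\equiv\frac{dX}{d\ln L}=-2x\,\mathcal I(x)\,Y^2L^{-2x}\;.
\end{equation}
Eq.~(\ref{small}) also shows that $2x\mathcal I(x)$ is regular at $x=0$, with value $16\pi^2$. This reproduces the Kosterlitz flow equation.

In KT-theory, an RG-invariant quantity is a power series in the running stiffness and the squared running fugacity, up to negative powers of $L$ \cite{Amit,PV}. We may use $X$ and $\dot X$ as these two couplings. The coefficient of $\dot X$ is then fixed by the one-pair calculation:
\begin{equation}\label{B}
U_4=U_{SW}(X)-\mathcal B(X)\,\dot X+O(\dot X^2)\;,\qquad
\mathcal B(x)=\frac{\mathcal J(x)}{2x\,\mathcal I(x)}\;.
\end{equation}
No microscopic parameter is left in this relation.

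At the transition, the running coupling $v$ of ref.~\cite{PV} obeys $\ln(L/L_0)=1/v+\frac12\ln v+O(v)$, and $X=v+O(v^2)$. It follows that
\begin{equation}
\dot X=-X^2-\tfrac12X^3+O(X^4)\;.
\end{equation}
Two pairs thus enter only at order $X^4$. We obtain eq.~(\ref{main}), with
\begin{equation}\label{a23}
a_2=\tfrac12U_{SW}''(0)+\mathcal B(0)\;,\qquad
a_3=\tfrac16U_{SW}'''(0)+\mathcal B'(0)+\tfrac12\mathcal B(0)\;.
\end{equation}

\subsection{Evaluation of the integral}
From here on we make approximations. We neglect the windings and replace $\sigma(r)$ by $r$ in eq.~(\ref{w}). Averaged over directions, $|r/\sigma(r)|^4=1+2.5|r|^8+\ldots$. Both steps therefore matter only for $|r|\gtrsim0.8$, where $e^{-2\pi|r|^2}<0.02$. Eq.~(\ref{calI}) becomes
\[
2x\,\mathcal I=4\pi^2(2+x)^2\,\Gamma(1-x)\,\big(\pi(2+x)\big)^x\;.
\]
Let $D=m_4-2m_2+1$. The subtraction in eq.~(\ref{J}) removes the term $D_1t$ of $D$ that is linear in $t$. Hence
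\begin{equation}\label{Bavg}
\mathcal B(x)=\frac{U_{SW}(x)}{16(2+x)^3}\;\overline{\mathcal D}\;,\qquad
\mathcal D=\frac{D-D_1t}{4t^2}\;.
\end{equation}
The bar denotes the average over the direction of $r$ and over $t>0$, with normalized weight proportional to $t^{-x}e^{-4(2+x)t}$. At $x=0$ the mean of $t$ is $1/8$, the same as $s$. We expand in both.

The background $\psi_r$ is odd in $z$. Writing $*$ for convolution, define
\[
\mu=\Big(\int\cos\psi_r\Big)^2,\quad P=\int\sin\psi_r\,(g*\sin\psi_r)\;,\quad Q=\int\cos\psi_r\,(g*\cos\psi_r)\;.
\]
To first order in $s$, eq.~(\ref{corr}) gives $m_2=\mu+s(P+Q)$ and $m_4=\mu^2+4s\mu(P+Q)+2s\mu(P-Q)$. Therefore
\begin{equation}\label{D}
D=(1-\mu)^2+s\big[(6\mu-2)P-2(1-\mu)Q\big]+O(s^2)\;.
\end{equation}
The leading term is a square, so at this order a pair of any size increases $U_4$.

In the appendix we derive the averages over directions
\begin{align}
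1-\int\cos\psi_r&=t\ell+t^2\big(\ell+\tfrac34-E_2\big)+\ldots\;,\label{cos}\\
P&=2E_2t-t^2\big(\ell^2+\ell-C_P\big)+\ldots\;,\label{P}
\end{align}
where $C_P=3E_2+2\zeta(3)-2E_3-\frac12=3.4355$. Since $Q=O(t^2\ell^3)$, it does not contribute at this order. We obtain
\begin{equation}\label{calD}
\mathcal D=\ell^2+t\big[2\ell^2-\ell^3+(\tfrac32-2E_2)\ell\big]-s\big[\ell^2+(1+6E_2)\ell-C_P\big]+\ldots
\end{equation}
Terms of order $t^2$, $st$ and $s^2$, multiplied by powers of $\ell$, are omitted.

All averages are derivatives of the Gamma function. At $x=0$,
\[
\overline\ell=\ln(32\pi/\kappa^2)+\gamma_E=2.5666\;,\qquad \overline{\ell^2}=\overline\ell^{\,2}+\pi^2/6=8.2325\;,
\]
and $\overline{t\ell^j}=0.1958$, $0.3874$, $0.9100$ for $j=1,2,3$. The three terms of eq.~(\ref{calD}) give
\begin{align}
\overline{\mathcal D}&=8.23-0.08-2.10=6.1(6)\;,\\
d\overline{\mathcal D}/dx&=13.41-0.47-1.88=11.1(1.1)\;.
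\end{align}

The correction of order $s$ is 26\% of the leading term. We estimate the $s^2$ term as $0.26^2$ times the leading term, and the $st$ term as $1/8$ of the $s$ term. Combined in quadrature, they give an error of 10\%. We assign the same relative error to the derivative. Eq.~(\ref{Bavg}) then yields
\begin{equation}
\mathcal B(0)=0.048(5)\;,\qquad \mathcal B'(0)=0.015(9)\;.
\end{equation}
Together with eqs.~(\ref{USW}) and (\ref{a23}), this gives eq.~(\ref{est}). About four fifths of $a_2$ is due to the vortex pair.

\section{Comparison with Monte Carlo data}
Our first two coefficients differ from those in eq.~(\ref{old}) by two and three of the standard deviations quoted there. Ref.~\cite{H08} extrapolated its Gaussian data with a correction proportional to $L^{-2}$. However, the correlator of two opposite charges has a singularity $|z|^{-1/4}$, so lattice sums differ from the integrals at order $L^{-7/4}$. This correction does not cancel in $U_4$: there are four such pairs of charges in the numerator and two in the denominator.

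With the exponent $7/4$, the data of ref.~\cite{H08} for $L=64$ and $128$ extrapolate to $1.018183(4)$ and $-0.017912(4)$. Both agree with eq.~(\ref{USW}) within about one standard deviation. The less precise points at $L=256$ and $512$ deviate from this extrapolation by about one to two standard deviations.

Table~\ref{tabMC} tests the new terms on the XY model. The only input is $X=1/(\ln L+1.167)$, which is the fit to the helicity modulus for $L\ge384$ in ref.~\cite{H08}. The first two terms of eq.~(\ref{main}) miss the data by about $10^{-3}$. The new terms remove about 90\% or more of this gap. What is left is comparable to the uncertainty from $a_2$, and it also contains the unknown $X^4$ term.

\begin{table}[ht]
\caption{\sl\label{tabMC} $U_4$ of the XY model at the transition. The error in the fourth column is that due to $a_2$. The fifth column evaluates the fit of ref.~\cite{H08} to its data for $L\ge96$.}
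\begin{center}
\begin{tabular}{|r|c|c|c|c|c|}
\hline
$L$&$X$&two terms&eq.~(\ref{main})&fit \cite{H08}&data \cite{BGR}\\
\hline
512&0.1350&1.01576&1.01696(9)&1.01707&1.01708(3)\\
1024&0.1235&1.01597&1.01697(8)&1.01703&1.01708(2)\\
4096&0.1054&1.01629&1.01701(6)&1.01703&--\\
\hline
\end{tabular}
\end{center}
\end{table}

The polynomial (\ref{main}) has a minimum $U_4=1.01696(9)$ at $X\approx0.13$. This lies in the range of $X$ covered by the largest simulations, which explains why they see a plateau.

The fitted value $c_2\approx0.068$ of ref.~\cite{H08} should not be identified with $a_2$. That fit has its own free constant $C$, and a shift of $C$ changes the coefficient of $1/\ln^2L$. Our definition of $X$ removes this ambiguity.

\section{Summary and Conclusions}
We have computed the fixed point value of the Binder cumulant and its leading correction from the exact formula (\ref{S}). The errors are reduced by factors of 30 and 10.

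We have also derived the relation (\ref{B}) between $U_4$, the helicity modulus and its scale derivative. It determines the next two universal coefficients at the transition. Their values account quantitatively for the plateau of $U_4$, and so confirm the vortex mechanism suggested in ref.~\cite{H08}.

Our evaluation of $a_2$ and $a_3$ is much less precise than that of the first two coefficients, and its error is only estimated. A numerical integration of eq.~(\ref{J}) would remove this limitation. The term of order $X^4$ requires two vortex pairs and remains open.

\appendix
\section{Expansion for small pairs}
We split the torus at $|z|=\rho$, with $|b|\ll\rho\ll1$, and average over the direction of $b$. Powers of $\rho$ cancel between the two regions and are dropped. We set $g_\rho=-\ln(\kappa\rho)^2$ and $\Lambda=\ln(2\rho/|b|)$, so that $t=\pi|b|^2$ and $\ell=g_\rho+2\Lambda$.

To treat $P$, let $\psi^{(1)}=2\,\im(b\,\partial g)$ be the dipole field and $g_2=g*g$. Define $V=g*\sin\psi_r$ and $V_1=g*\psi^{(1)}=2\,\im(b\,\partial g_2)$. Then
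\begin{equation}\label{Psplit}
P=\int\psi^{(1)}V_1+\int\big(\sin\psi_r-\psi^{(1)}\big)(V+V_1)\;.
\end{equation}
The first term equals $2E_2t$.

\paragraph{Outer region.}
Here $\psi_r=\psi^{(1)}+\frac13\im(b^3\partial^3g)+\ldots$. At order $|b|^4$, the second term drops out of the average over directions.

For $z\neq0$ we have $\partial\bar\partial g=\pi$ and $\partial\bar\partial g_2=-\pi g$. Near the origin, $g_2\simeq E_2-\pi|z|^2(g+2)$. With $H=g-2g_2$, we have
\[
(\partial g)^2=\partial^2H\;.
\]
Indeed, the two sides have the same $\bar\partial$ derivative and the same pole. Their difference is therefore a constant, which vanishes by the square symmetry.

We need three integrals over $|z|>\rho$. The first is $\int|\partial g|^2=\pi g_\rho$. In the other two we insert $\partial^2H$ and integrate by parts twice:
\begin{align*}
\int|\partial g|^4&=\int(\partial\bar\partial H)^2-\pi^2(6+4g_\rho)=\pi^2(4E_2-5-4g_\rho)\;,\\
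\int(\partial g)^2\,\bar\partial g\,\bar\partial g_2
&=\pi\int\big(g_2-\tfrac12g^2\big)\partial\bar\partial H+\pi^2\big(\tfrac12g_\rho^2+g_\rho+1-E_2\big)\\
&=\pi^2\big(\tfrac12g_\rho^2+g_\rho+1-\tfrac32E_2+E_3-\zeta(3)\big)\;.
\end{align*}
We have used $\partial\bar\partial H=\pi(1+2g)$ and eq.~(\ref{mgf}). The outer part of $\int(1-\cos\psi_r)$ is
\begin{equation}\label{out1}
\int\big(|b|^2|\partial g|^2-\tfrac14|b|^4|\partial g|^4\big)=t\,g_\rho+t^2\big(g_\rho+\tfrac54-E_2\big)\;.
\end{equation}
The outer part of the second term in eq.~(\ref{Psplit}) is
\begin{align}\label{out2}
-\tfrac13\int(\psi^{(1)})^3V_1&=-2|b|^4\int(\partial g)^2\,\bar\partial g\,\bar\partial g_2\nonumber\\
&=t^2\big[-(g_\rho+1)^2-1+3E_2+2\zeta(3)-2E_3\big]\;.
\end{align}

\paragraph{Inner region.}
Here we may replace $\sigma(z)$ by $z$. In elliptic coordinates $z=b\cosh(u+iv)$, eq.~(\ref{psi}) gives
\begin{equation}
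e^{i\psi_r}\,d^2z=|b|^2(\sinh u+i\sin v)^2\,e^{-2it\sinh u\sin v}\,du\,dv\;.
\end{equation}
The circle $|z|=\rho$ is $\cosh2u=2\rho^2/|b|^2-\cos2v$. To order $t^2$, the inner part of $\int(1-\cos\psi_r)$ is
\[
|b|^2\int du\,dv\,\big(2-4t\sinh^2u\big)\sin^2v=2t\Lambda+t^2\big(2\Lambda-\tfrac12\big)\;.
\]
Adding eq.~(\ref{out1}) gives eq.~(\ref{cos}).

For $P$, the equation $\nabla^2V=-4\pi\sin\psi_r$ reads $(\partial_u^2+\partial_v^2)V=-8t\sinh u\sin v$ at leading order. The solution that matches $V_1\simeq2t(g+1)\,\im(z/b)$ for $|z|\gg|b|$ is
\[
V=2t\big[(\ell+1)\sinh u-2u\cosh u\big]\sin v\;.
\]
By Green's identity, the inner part of the second term in eq.~(\ref{Psplit}) is
\[
\int\big(V\sin\psi_r-V_1\psi^{(1)}\big)+\frac1{4\pi}\oint\big(V\partial_nV_1-V_1\partial_nV\big)\;.
\]
The area integral equals $t^2[\frac12(g_\rho+1)-2\Lambda(\ell+1)]$. For the line integral, let $\phi=\arg(z/b)$. On the circle, the $\sin\phi$ component of $V-V_1$ is $-t(\frac12+2\Lambda)|b|\sin\phi/\rho$, which gives $t^2[\frac12g_\rho+1-2\Lambda g_\rho]$. The sum of the two is
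\[
t^2\big[(g_\rho+1)^2-\ell^2-\ell+\tfrac12\big]\;.
\]
When eq.~(\ref{out2}) is added, the dependence on $\rho$ cancels and eq.~(\ref{P}) follows.

\end{document}
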